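# Infinite families of Puiseux series and invariant algebraic curves: the FitzHugh–Nagumo model of arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demina bounded the degrees of the irreducible invariant algebraic curves of a planar polynomial system when the associated differential equation has finitely many Puiseux solutions at infinity. We allow infinite families of solutions, provided that they lie in finitely many discs whose union has logarithmic capacity at most one. The resulting bounds are explicit and place no restriction on the finite singular points or on the curve. They apply to all systems with a nondegenerate Hamiltonian leading part, and to all Liénard systems outside one set of resonances. We also find all invariant algebraic curves of the FitzHugh–Nagumo system with a polynomial nonlinearity of any degree $d\ge4$ and a polynomial recovery term of degree at most $d/2-1$.

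**Keywords:** invariant algebraic curves, Poincaré problem, Puiseux series, capacity, FitzHugh–Nagumo model

## 1. Introduction

Let $P,Q\in\mathbb C[x,y]$ be coprime. A nonconstant polynomial $F$ is an *invariant algebraic curve* of the system

$$x_t=P(x,y),\qquad y_t=Q(x,y) \tag{1.1}$$

if $PF_x+QF_y=\lambda F$ for a polynomial $\lambda$, its *cofactor*. The Poincaré problem asks for a computable bound on the degree of an irreducible $F$.

Bounds are known for nodal curves [1], for curves that avoid the dicritical singular points [2], and for systems with no positive rational eigenvalue ratio at infinity [3]. Dicritical points have been treated under further local restrictions [4, 5], and when there is only one dicritical divisor [6]. Huang, Liu and Zhang [7] recently proved that the existence of a rational first integral is decidable. As they point out, this gives no bound for isolated invariant curves.

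Demina [8] approached the problem through the equation

$$P(x,y)\,y_x=Q(x,y). \tag{1.2}$$

Let $\mathbb K$ be the field of Puiseux series at $x=\infty$, and let $\mathcal S\subset\mathbb K$ be the set of solutions of (1.2). She proved that $\deg_yF\le|\mathcal S|$ when $\mathcal S$ is finite. Her later work [9–11] describes the structure of $F$ when the series contain arbitrary coefficients, but gives no general degree bound in that case. Our first aim is to give such a bound.

For $z\in\mathbb K$, let $\deg z$ be the largest exponent in $z$, and put $\mathbb O=\{z:\deg z\le0\}$. A *disc* is a set

$$B_i=\{z\in\mathbb K:\ \deg(z-\eta_i)\le\rho_i\},$$

where $\rho_i\in\mathbb Q$ and $\eta_i$ is a finite sum of powers of $x$. A family of series whose first arbitrary coefficient stands at $x^{\rho_i}$ lies in such a disc. A *cover* is an inclusion

$$\mathcal S\subset T\cup B_1\cup\dots\cup B_r$$

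with $T$ finite and all the sets pairwise disjoint. For $r\ge1$ put

$$\Gamma_{ii}=\rho_i,\qquad \Gamma_{ij}=\deg(\eta_i-\eta_j)\ \ (i\ne j),\qquad \gamma=\max\Big\{t^{\top}\Gamma t:\ t_i\ge0,\ \sum t_i=1\Big\}.$$

The number $e^\gamma$ is the logarithmic capacity of the union of the discs for the absolute value $e^{\deg z}$.

We use the following constants:

- $\tau=|T|$;
- $\Theta\ge1$ is an upper bound for all $|\rho_i|$, all $\deg\eta_i$ and all $\deg z$ with $z\in T$;
- $C_0=(2\tau+1)\Theta$;
- $\varepsilon=\min_{i\ne j}(\Gamma_{ij}-\rho_i)>0$, with $\varepsilon=1$ if $r=1$.

The case $\gamma=0$ needs one more invariant. The maximum defining $\gamma$ is attained at a unique vector $t$, which is rational (Lemma 2.2). Let $q$ be the least common denominator of its entries, and let $v(z)=(z,z^2,\dots,z^q)$. Put

$$\Lambda=\sum_{i=1}^r\sum_{j=1}^q\mathbb O\,x^{j\rho_i}v^{(j)}(\eta_i),\qquad V=\Lambda+\mathbb C[x]^q,\qquad \pi=\sum_i t_i\,v(\eta_i),$$

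where $v^{(j)}$ is the $j$th derivative with respect to $z$. If $\pi\notin V$, choose a $\mathbb C$-linear form $\ell$ on $\mathbb K^q$ with $\ell(V)=0$ and $\ell(\pi)=1$, and put

$$C_1=\varepsilon^{-1}\sum_i|\ell(v(\eta_i))|^2,\qquad C_2=\sum_{z\in T}|\ell(v(z))|.$$

Testing whether $\pi\in V$ and finding $\ell$ are finite problems of linear algebra (Lemma 2.3).

We assume the following normalization.

**(M)** The leading coefficient of $P$ with respect to $y$ is constant, and $\deg_yQ\le\deg_yP+1$.

If the line at infinity is invariant, then (M) holds after a generic linear change of variables.

**Theorem 1.1.** *Assume (M), and let $\mathcal S$ have a cover with $r\geq1$ and $\gamma\le0$. Let $F$ be an irreducible invariant algebraic curve and $N=\deg_yF$. Then $\deg F\le\Theta N$, and the following statements hold.*

1. *If $\gamma<0$, then $N\le C_0/|\gamma|+2\tau$.*
2. *If $\gamma=0$ and $\pi\notin V$, then $N\le C_0C_1+2C_2+2\tau$.*
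3. *If $\gamma=0$ and $\pi\in V$, there is an explicit $H\in\mathbb C[x,y]$, monic of degree $q$ in $y$, with $\deg H(x,z)\le0$ on all the discs. The degree of $F$ satisfies the bound (2.2) for this $H$. If $T$ is empty, then $N\le q$.*

*If $\mathcal S$ is finite, then (2.2) holds with $H=x$, even without (M).*

The last statement bounds the total degree under the hypothesis of [8]. The bounds in cases 1 and 2 use only finitely many terms of the series at infinity. The bound (2.2) also uses the reduction of singularities of (1.1).

The hypothesis can often be read off the leading terms. Let $w>0$ be rational, and give $x^iy^j$ the weight $i+wj$. Suppose that

$$P\ \text{has weight } wk\ \text{and contains } y^k \text{ with coefficient } 1,\qquad Q\ \text{has weight at most } w(k+1)-1. \tag{1.3}$$

Let $P_0$ and $Q_0$ be the parts of these two weights, and put $E(u)=wuP_0(1,u)-Q_0(1,u)$. A root $u_i$ of $E$ with $P_0(1,u_i)\ne0$ has the *Fuchs index*

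$$p_i=E'(u_i)/P_0(1,u_i).$$

**Theorem 1.2.** *Assume (1.3). Let the roots of $E$ be simple, and let none of them be a root of $P_0(1,u)$. Let $\Sigma$ be the sum of $1/p_i$ over the positive rational Fuchs indices. If $\Sigma\le1/w$, then Theorem 1.1 applies. This is so in particular if all $\operatorname{Re}p_i\ge0$.*

*If $0<\Sigma<1/w$, then, whatever the lower-order terms of $P$ and $Q$ are,*

$$N\le\frac{(2k+1)\,\Theta\,\Sigma}{1-w\Sigma}+2k,$$

*where $\Theta$ is the largest of $1$ and the positive rational indices.*

The situation of [3] corresponds to $w=1$ and $\Sigma=0$. In Theorem 1.2 all the singular points at infinity may be dicritical.

Our second aim concerns the system

$$x_t=G(x)-y,\qquad y_t=\beta y+h(x),\qquad \beta\ne0, \tag{1.4}$$

where $G$ and $h$ are polynomials. The FitzHugh–Nagumo model has $G$ cubic and $h$ linear. Its invariant curves were classified in [8], and they have degree up to three in $y$. For general $G$, the results of [9] bound the degree in $x$ but not the degree in $y$.

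**Theorem 1.3.** *Let $d=\deg G\ge\max(4,\,2\deg h+2)$. Up to translations of $x$ and $y$, the irreducible invariant algebraic curves of (1.4) are exactly those in Table 1. In particular, their degree in $y$ is at most two.*

Together with [8], this settles the FitzHugh–Nagumo model for every polynomial nonlinearity of degree at least three. The excluded case $\beta=0$, $h\not\equiv0$ has no invariant curves, by Odani's theorem [12].

Several ingredients are classical. The discriminant estimate in Section 2 is Fekete's argument [13], transferred to $\mathbb K$. Polynomials bounded on given discs were studied by Mondal [14] and Xie [15], and Lemma 2.4 is related to the approximate roots of Abhyankar and Moh [16]. Traces of Puiseux roots are used in [10]. Lemma 2.5 uses standard index formulas and intersection theory, in the spirit of [4, 6]. The main new step is the treatment of $\gamma=0$, where the discriminant alone gives no bound.

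Section 2 proves Theorem 1.1. Section 3 proves Theorem 1.2 and treats Liénard systems. Section 4 proves Theorem 1.3.

## 2. Proof of the general bound

**Lemma 2.1.** *Under (M), an irreducible invariant curve is a constant multiple of $\prod_{j=1}^N(y-y_j)$, with distinct $y_j\in\mathcal S$.*

*Proof.* Write $F=\mu(x)y^N+\dots$ and $k=\deg_yP$. Then $\deg_y\lambda\le k$. Comparing the coefficients of $y^{N+k}$ in $PF_x+QF_y=\lambda F$ shows that $\mu$ divides $\mu'$, so $\mu$ is constant. The roots of $F$ in $\mathbb K$ are distinct because $F$ is irreducible. They solve (1.2) by [8, Lemma 2.1]. ∎

**Lemma 2.2.** *If $u\in\mathbb R^r$ and $\sum u_i=0$, then $u^\top\Gamma u\le-\varepsilon|u|^2$. The maximum defining $\gamma$ is attained at a unique vector $t$. Its entries are positive and rational, and $(\Gamma t)_i=\gamma$ for all $i$.*

*Proof.* For real $\theta$, the relation $\Gamma_{ij}\le\theta$ is an equivalence relation on $\{i:\rho_i\le\theta\}$. Since $\Gamma_{ij}\le\Theta$ and $\sum u_i=0$, we have

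$$u^\top\Gamma u=-\int_{-\infty}^{\Theta}\ \sum_{\text{classes }J}\Big(\sum_{i\in J}u_i\Big)^2d\theta .$$

For $\rho_i\le\theta<\rho_i+\varepsilon$, the set $\{i\}$ is a class. This proves the inequality. Hence the quadratic form is strictly concave on the simplex, and $t$ is unique.

At the maximum we have $(\Gamma t)_i\le\gamma$, with equality when $t_i>0$. Suppose that $t_i=0$. Choose $j$ in the support of $t$ with $\Gamma_{ij}$ minimal. Then $\Gamma_{jj}<\Gamma_{ij}$. For every other $l$ in the support,

$$\Gamma_{jl}\le\max(\Gamma_{ij},\Gamma_{il})=\Gamma_{il}.$$

Thus $(\Gamma t)_i>(\Gamma t)_j=\gamma$, a contradiction.

Finally, $(t,\gamma)$ solves the rational linear system $(\Gamma t)_i=\gamma$, $\sum t_i=1$. By the first inequality this system has only one solution, so the solution is rational. ∎

**Lemma 2.3.** *If $z\in B_i$, then $v(z)-v(\eta_i)\in\Lambda$. The condition $\pi\in V$ is equivalent to a finite linear system over $\mathbb C$. If it fails, $\ell$ can be chosen to depend on finitely many coefficients.*

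*Proof.* The first assertion is Taylor's formula.

Put $g_{ij}=x^{j\rho_i}v^{(j)}(\eta_i)$, and let $e$ be a common denominator of the exponents in $\pi$ and in all the $g_{ij}$. The vectors $g_{11},\dots,g_{1q}$ form a triangular basis of $\mathbb K^q$. So we can find $J>0$ such that $\Lambda$ contains every vector whose entries have degree at most $-J$. Enlarge $J$ so that it exceeds the degrees of the entries of $\pi$ and of the $g_{ij}$.

Let $\mathrm{pr}$ be the projection that keeps only the exponents in $\frac1e\mathbb Z\cap(-J,J)$. Then $\mathrm{pr}\,V\subset V$ and $\pi-\mathrm{pr}\,\pi\in\Lambda$. Hence $\pi\in V$ if and only if $\mathrm{pr}\,\pi\in\mathrm{pr}\,V$.

The space $\mathrm{pr}\,V$ is spanned by the polynomial vectors of degree less than $J$ and by the vectors $\mathrm{pr}(x^{-l/e}g_{ij})$ with $0\le l<2eJ$. If $\mathrm{pr}\,\pi$ is not in this space, take a linear form that vanishes on it and equals $1$ at $\mathrm{pr}\,\pi$. Its composition with $\mathrm{pr}$ is the required $\ell$. ∎

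**Lemma 2.4.** *Let $\gamma=0$ and $\pi\in V$. Then there is $H\in\mathbb C[x,y]$, monic of degree $q$ in $y$, with $\deg H(x,z)\le0$ for all $z\in B_1\cup\dots\cup B_r$.*

*Proof.* For $R=\sum_k c_k(y-\eta_l)^k\in\mathbb K[y]$ put

$$\|R\|_l=\max_k(\deg c_k+k\rho_l).$$

By Gauss's lemma, $\|\cdot\|_l$ is additive on products. Moreover $\|y-\eta_i\|_l=\Gamma_{il}$, and $\deg R(z)\le\|R\|_l$ for $z\in B_l$. Let $\mathcal B$ be the $\mathbb O$-module of all $R$ with $\|R\|_l\le0$ for every $l$. It suffices to find $H\in\mathcal B$.

The polynomial $\tilde H=\prod_i(y-\eta_i)^{qt_i}$ lies in $\mathcal B$, because $\|\tilde H\|_l=q(\Gamma t)_l=0$. The first $q$ power sums of its roots form the vector $q\pi$. By hypothesis there is $\omega\in\Lambda$ with $q\pi+\omega\in\mathbb C[x]^q$. Let $H$ be the monic polynomial of degree $q$ whose first $q$ power sums form the vector $q\pi+\omega$. Newton's identities give $H\in\mathbb C[x,y]$.

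Write $[\,\cdot\,]_+$ for the polynomial part of a Laurent series in $1/y$. Expanding $\log(H/\tilde H)$ gives

$$H=\Big[\tilde H\exp\Big(-\sum_{k=1}^q\frac{\omega_k}{k\,y^{k}}\Big)\Big]_+ .$$

Put $\xi_i=x^{\rho_i}/(y-\eta_i)$. When $\omega=x^{j\rho_i}v^{(j)}(\eta_i)$, the sum in the exponent equals $(j-1)!\,\xi_i^{\,j}+O(y^{-q-1})$. Therefore, for any $\omega\in\Lambda$, the polynomial $H$ is a finite $\mathbb O$-linear combination of the polynomials $[\tilde H\xi_{i_1}\cdots\xi_{i_m}]_+$ with $0\le m\le q$.

These polynomials arise from $\tilde H$ by repeated application of the maps

$$R\longmapsto[R\,\xi_i]_+=\big(R-R(\eta_i)\big)\,\xi_i .$$

Each of these maps preserves $\mathcal B$. Indeed, if $R\in\mathcal B$ then $\deg R(\eta_i)\le0$, and so $\|[R\xi_i]_+\|_l\le\rho_i-\Gamma_{il}\le0$. Hence $H\in\mathcal B$. ∎

For the next lemma we recall some facts from [17, Chapters 1–3]. After finitely many blow-ups of $\mathbb P^2$, the foliation defined by (1.1) has only reduced singular points, and further blow-ups preserve this property. A reduced point has exactly two formal separatrices, and they are smooth and transverse. Each separatrix $b$ has a Camacho–Sad index $\mathrm{CS}_b$ and a vanishing order $Z_b\ge1$.

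Let $\mathcal N$ be the normal bundle of the reduced foliation, and let $Y$ be a compact irreducible invariant curve with $\delta_Y$ nodes. Then

$$Y^2=\sum_{b\subset Y}\mathrm{CS}_b+2\delta_Y,\qquad \mathcal N\cdot Y=\sum_{b\subset Y}(\mathrm{CS}_b+Z_b). \tag{2.1}$$

Given a nonconstant polynomial $H$, choose the blow-ups so that $H$ also becomes a morphism to $\mathbb P^1$. Let $D$ be its fibre over $\infty$, and let $L$ be the pull-back of a line. Put

$$\nu=\mathcal N\cdot D,\qquad I=\sum_b\big(|\mathrm{CS}_b|+Z_b\big),$$

where the sum runs over all formal separatrices at all singular points. If $\nu>0$, choose an integer $j\ge0$ with $\mathcal N^2+2j\nu\ge1$, and put $W=\mathcal N+jD$. Then $W^2\ge1$.

A *branch at infinity* is an invariant curve germ $(x(\zeta),y(\zeta))$ that is meromorphic and has a pole at $\zeta=0$.

**Lemma 2.5.** *Suppose that $H$ has a pole on only finitely many branches at infinity. Then $\nu\ge0$, and every irreducible invariant curve satisfies*

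$$\deg F\le\begin{cases}\deg H,&\nu=0,\\ |W\cdot L|\,\big(2I+2j\nu+\sqrt I\,\big),&\nu>0.\end{cases} \tag{2.2}$$

*Proof.* Write $D=\sum m_iD_i$, and let $D_{\rm red}$ be its support. This support is part of the total transform of the line at infinity, so it has simple normal crossings. Every $D_i$ is invariant, since otherwise the leaves crossing it would give infinitely many branches on which $H$ has a pole.

Let $z_i$ be the number of singular points of the foliation on $D_i$ that lie on no other component of $D$. Every crossing of two components is also a singular point. Hence (2.1) gives

$$\mathcal N\cdot D_i\ge D_i^2+D_i\cdot(D_{\rm red}-D_i)+z_i=D_i\cdot D_{\rm red}+z_i .$$

As $D$ is a fibre, $D\cdot D_{\rm red}=0$. Thus $\nu\ge\sum m_iz_i$.

Let $Y$ be the strict transform of $F=0$. It can meet $D$ only at the points counted by the $z_i$, and there it is the second separatrix. So $0\le Y\cdot D\le\nu$. If $\nu=0$, then $H$ is constant on $Y$, and $F$ divides $H-c$ for some constant $c$.

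Now let $\nu>0$. By (2.1), $Y^2\ge-I$ and $|W\cdot Y|\le I+j\nu$. By the Hodge index theorem, the intersection form is negative definite on $W^\perp$. The projections $Y_0$ and $L_0$ of $Y$ and $L$ to $W^\perp$ satisfy

$$-Y_0^2\le(W\cdot Y)^2+I,\qquad -L_0^2\le(W\cdot L)^2 .$$

The Cauchy–Schwarz inequality now gives

$$\deg F=L\cdot Y\le|W\cdot L|\Big(|W\cdot Y|+\sqrt{(W\cdot Y)^2+I}\Big),$$

and (2.2) follows. ∎

*Proof of Theorem 1.1.* The roots $y_j$ of Lemma 2.1 have degree at most $\Theta$, so $\deg F\le\Theta N$.

Let $n_i$ be the number of roots in $B_i$, and put $M=\sum n_i$. Then $N\le M+\tau$. The product $\prod_{j\ne l}(y_j-y_l)$ is a nonzero polynomial in $x$, so its degree is nonnegative. The pairs of roots that both lie in discs contribute at most $n^\top\Gamma n-\sum\rho_in_i$ to this degree. There are at most $2\tau(M+\tau)$ other pairs, and each contributes at most $\Theta$. Hence

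$$-n^\top\Gamma n\le C_0(M+\tau). \tag{2.3}$$

*Case 1.* Inequality (2.3) gives $|\gamma|M^2\le C_0(M+\tau)$. This forces $M\le C_0/|\gamma|+\tau$.

*Case 2.* Write $n=Mt+u$, so that $\sum u_i=0$. Since $\Gamma t=0$, Lemma 2.2 and (2.3) give

$$\varepsilon|u|^2\le C_0(M+\tau).$$

The power sums of the roots of $F$ are polynomials, so $\sum_jv(y_j)\in\mathbb C[x]^q$. Applying $\ell$ and using Lemma 2.3, we obtain

$$M+\sum_iu_i\,\ell(v(\eta_i))+\sum_{y_j\in T}\ell(v(y_j))=0 .$$

Therefore

$$M+\tau\le\sqrt{C_0C_1(M+\tau)}+C_2+\tau\le\tfrac12(M+\tau)+\tfrac12C_0C_1+C_2+\tau ,$$

which is the required bound.

*Case 3.* Take $H$ from Lemma 2.4. By (M), in the coordinates $(x,1/y)$ the line $1/y=0$ is a leaf with no singular point at finite $x$. So $x$ has a pole on every branch at infinity, and each such branch is given by a series in $\mathcal S$. Only the series in $T$ can give a pole of $H$, and Lemma 2.5 applies.

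If $T$ is empty, then $H$ has no pole on the curve $F=0$ and is constant on it. Hence $N\le q$.

Finally, if $\mathcal S$ is finite, then Lemma 2.5 applies directly to $H=x$. ∎

If $P$ and $Q$ have algebraic coefficients, the reduction of singularities and the indices in (2.2) are computable. So all the bounds are computable from a cover with algebraic coefficients in which the series of $T$ can be expanded to any order.

## 3. Fuchs indices and the discs of solutions

Note that (1.3) implies (M).

**Lemma 3.1.** *Assume (1.3). Every $z\in\mathcal S$ has the form $u_ix^w+\text{lower terms}$, with $E(u_i)=0$. If $P_0(1,u_i)\ne0$, then two distinct solutions with the same $u_i$ differ by a series of degree exactly $w-p_i$. In particular, this can happen only if $p_i$ is a positive rational number.*

*Proof.* If $\deg z>w$, then $z^kz_x$ has larger degree than every other term of (1.2), which is impossible. So $z=x^wu$ with $\deg u\le0$, and (1.2) becomes

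$$\big(P_0(1,u)+\dots\big)\,xu_x=-E(u)+\dots$$

Here the dots are polynomials in $u$ whose coefficients have negative degree. Since $\deg(xu_x)<0$, the constant term of $u$ is a root of $E$.

The difference $\Delta$ of two solutions $u$ with the same constant term $u_i$ satisfies

$$x\Delta_x=(-p_i+\text{terms of negative degree})\,\Delta.$$

Hence $\deg\Delta=-p_i$. ∎

*Proof of Theorem 1.2.* In the recurrence for the coefficients of $u$, the coefficient of $x^{-\theta}$ is multiplied by $p_i-\theta$. If $p_i$ is not a positive rational number, this determines one series, which we put in $T$.

Otherwise the recurrence determines all terms of $z$ of degree greater than $w-p_i$. Let $\eta_i$ be their sum, and put $\rho_i=w-p_i$. By Lemma 3.1 these sets form a cover. If $\Sigma=0$, then $\mathcal S$ is finite.

If $\Sigma>0$, then $\Gamma_{ij}=w$ for $i\ne j$. On the simplex we get $t^\top\Gamma t=w-\sum p_it_i^2$, and therefore

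$$\gamma=w-1/\Sigma .$$

This proves the first assertion. The displayed bound is case 1 of Theorem 1.1, with $\tau\le k$.

The residue theorem for $P_0(1,u)\,du/E(u)$ gives $\sum_i1/p_i=1/w$, where the sum runs over all the roots of $E$. So $\Sigma\le1/w$ when all $\operatorname{Re}p_i\ge0$. ∎

**Corollary 3.2.** *Assume (1.3). Let $P_0=\partial_yH_0$ and $Q_0=-\partial_xH_0$, where $H_0$ is weighted homogeneous and $H_0(1,u)$ has simple roots. Then $N\le k+1$ if $\pi\in V$, and $N\le C_0C_1$ otherwise.*

*Proof.* Euler's identity gives $E(u)=w(k+1)H_0(1,u)$. So every Fuchs index equals $w(k+1)$. Hence $\gamma=0$, $q=k+1$ and $T$ is empty. ∎

**Corollary 3.3.** *Consider the Liénard system $x_t=y$, $y_t=-f(x)y-g(x)$, where $f=f_0x^m+\dots$, $g=g_0x^n+\dots$ and $f_0g_0\ne0$. Theorem 1.1 bounds the degrees of its irreducible invariant curves unless*

$$n=2m+1\quad\text{and}\quad \frac{f_0^2}{g_0}=(m+1)\frac{(1+\varrho)^2}{\varrho}\quad\text{for some }\varrho\in\mathbb Q\cap(0,1). \tag{3.1}$$

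*Proof.* If $n>2m+1$, apply Corollary 3.2 with $w=(n+1)/2$. In the other cases take $w=m+1$.

If $n=2m+1$, then $E=wu^2+f_0u+g_0$, and

$$p_1=w(1-u_2/u_1),\qquad p_2=w(1-u_1/u_2).$$

If $u_1/u_2$ is a negative rational number, then $\Sigma=1/w$. If it equals $1$ or is not rational, then $\mathcal S$ is finite by Lemma 3.1. The remaining case is (3.1).

If $n<2m+1$, then $E=u(wu+f_0)$. The nonzero root has index $w$ and gives a disc with $\rho=0$. A solution belonging to the root $0$ has degree $n-m$. Two distinct such solutions would satisfy

$$\frac{(z_1-z_2)_x}{z_1-z_2}=\frac{g}{z_1z_2}.$$

The left side has degree at most $-1$, while the right side has degree $2m-n\ge0$. So there is at most one such solution, and we obtain a cover with $\gamma=0$. ∎

This includes the case $n=2m+1$ with two positive rational Fuchs indices. That case is among the resonant ones for which the results of [11] are incomplete.

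*Remark 1.* For $\gamma=0$ the bound must depend on the coefficients. Liénard systems with $(m,n)=(1,2)$ have irreducible invariant curves of arbitrarily large degree [18].

*Remark 2.* No bound in terms of $\gamma$, $\tau$ and $\Theta$ alone exists for $\gamma>0$. Fix a rational $\gamma\in(0,1)$, and let $\varrho=a/b\in(0,\gamma]$ be in lowest terms. The system $x_t=y$, $y_t=(1+\varrho)y-\varrho x$ has the cover formed by $T=\{\varrho x\}$ and the disc $\deg(z-x)\le\gamma$. It has the irreducible invariant curve $(y-x)^b-(y-\varrho x)^a$, and $b$ can be arbitrarily large.

## 4. Invariant algebraic curves of the generalized FitzHugh–Nagumo system

**Table 1.** Irreducible invariant algebraic curves of (1.4) for $d\ge\max(4,2\deg h+2)$. Here $A$ is a polynomial of degree $d$, and $a\neq0$.

| Curve | Cofactor | System |
|---|---|---|
| $y$ | $\beta$ | $h=0$ |
| $y-A(x)$ | $G'+(1-\frac1d)\beta$ | $G=A+\frac{\beta}{d}x,\quad h=\beta\big(\frac xdA'-A\big)$ |
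| $\big(y-\frac\beta dx\big)^2-ax^dy$ | $G'+(2-\frac1d)\beta$ | $G=ax^d+\frac{3\beta}{d}x,\quad h=-\frac{(d-2)\beta^2}{d^2}x$ |

Write $G=ax^d+\dots$, $Q=\beta y+h$ and $s=\max(2,\deg h+1)$. Then $d\ge2s$.

**Lemma 4.1.** *Let $F$ be an irreducible invariant curve of (1.4) that depends on $x$, and put $K=N-1$. After scaling $F$ and translating $x$ and $y$, we have $h(0)=0$ and*

$$F=c(y)\,(G-y)+R(x,y),\qquad \lambda=G'+\kappa,\qquad \kappa=\Big(K+1-\frac1d\Big)\beta .$$

*Here $c$ is monic of degree $K$ with simple roots, $\deg_xR<d$ and $\deg_yR=K$. The coefficient of $y^K$ in $R$ is $-\beta x/d$.*

*Proof.* Let $z$ solve $(G-z)z_x=\beta z+h$. If $\deg z>0$ and $\deg z\ne d$, then the left side has larger degree than the right side. So either $\deg z\le0$, or $\deg z=d$ and $G-z=\beta x/d+\text{lower terms}$.

Two distinct solutions satisfy

$$\frac{(z_1-z_2)_x}{z_1-z_2}=\frac{\beta G+h}{(G-z_1)(G-z_2)} .$$

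If both have degree $d$, the right side has degree $d-2\geq 0$, which is impossible. If both have degree at most $0$, the right side has degree $-d$, which forces $\deg(z_1-z_2)=0$. Thus there is at most one solution of degree $d$, and the other solutions have distinct constant terms.

If all roots of $F$ had degree at most $0$, then $F$ would not depend on $x$. So we may write

$$F=-(y-z_0)\prod_{j=1}^K(y-z_j),\qquad \deg z_0=d,\quad \deg z_j\le0\ \ (j\geq1).$$

It follows that $\deg_xF=d$. The coefficient of $x^d$ is $a\,c(y)$, where the roots of $c$ are the constant terms of $z_1,\dots,z_K$.

The sum $A=z_0+\dots+z_K$ is a polynomial, and $G-A-\beta x/d$ is constant. The factor $y-z_j$ has cofactor $\beta+(z_j)_x$, so $\lambda=N\beta+A'=G'+\kappa$.

The coefficient of $y^K$ in $R$ is $A-G$ plus a constant. A translation of $x$ makes it equal to $-\beta x/d$. A translation of $y$ then gives $h(0)=0$ without changing this coefficient. ∎

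*Proof of Theorem 1.3.* Substitution shows that the curves in Table 1 are invariant. The third one is irreducible, because its discriminant $ax^{d+1}(ax^{d-1}+4\beta/d)$ is not a square. An irreducible invariant curve that does not depend on $x$ is a line $y=y_0$ with $\beta y_0+h=0$, which gives the first row.

Now let $F$ be as in Lemma 4.1, and put

$$S=c'Q-\kappa c+R_x.$$

The invariance equation is

$$GS-G'R=yS+cQ-QR_y+\kappa R. \tag{4.1}$$

Write $R=\sum R_j(y)x^j$, $G=\sum G_jx^j$ and $h=\sum h_jx^j$.

*Step 1: the form of $G$ and $R$.* Suppose that $m=\deg_xR>s$. Then the left side of (4.1) has leading term $a(m-d)R_mx^{d+m-1}\ne0$, while the right side has degree at most $m+s-1$ in $x$. This is impossible. Hence $\deg_xR\le s$ and $\deg_xS\le s-1$.

The coefficient of $y^K$ in $S$ is $-\beta$. Let $S_*(x)$ and $c_*$ be the coefficients of $y^{K-1}$ in $S$ and $c$; both are zero if $K=0$. The coefficient of $y^K$ in (4.1) gives

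$$\frac\beta d\,(xG'-dG)=S_*+h+\beta c_*-\frac{(d-1)\beta^2}{d^2}\,x. \tag{4.2}$$

If $K=0$, this is the second row of Table 1, with $A=G-\beta x/d$. From now on let $K\ge1$.

By (4.2), $G=ax^d+\hat G$ with $\deg\hat G\le s-1$. So (4.1) becomes

$$ax^{d-1}(xS-dR)=(y-\hat G)S+\hat G'R+cQ-QR_y+\kappa R. \tag{4.3}$$

The right side has degree at most $2s-1\le d-1$ in $x$. Therefore $xS-dR$ does not depend on $x$. By the definition of $S$, this gives

$$R_1=\frac{\beta yc'-\kappa c}{d-1},\qquad R_j=\frac{h_{j-1}}{d-j}\,c'\quad(2\le j\le s),\qquad S=d\sum_{j\ge1}R_jx^{j-1}. \tag{4.4}$$

*Step 2: $s\ge3$ is impossible.* In this case $h_{s-1}\ne0$. The coefficient of $x^{2s-2}$ in (4.3) gives

$$(d-s+1)\,G_{s-1}R_s=-h_{s-1}R_{s-1}'-h_{s-2}R_s' .$$

By (4.4), $R_s$ has degree $K-1$, and the right side has smaller degree. Hence $G_{s-1}=0$. The coefficient of $x^{s-1}$ in (4.2) now reads

$$0=h_{s-1}\Big(1+\frac{dK}{d-s}\Big),$$

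a contradiction.

*Step 3: the equations for $s=2$.* Write $h=\alpha x$, $\hat G=\sigma x+\delta$ and $\mu=\kappa-(d-1)\sigma$. The coefficient of $x^{d-1}$ in (4.3) gives $R_0=0$ if $d\ge5$. If $d=4$, it gives $R_0=\chi c''$ with $\chi=\alpha^2/(8a)$. The coefficients of $x^2$, $x$ and $1$ give

$$\mu R_2-\beta yR_2'-\alpha R_1'=0, \tag{4.5}$$

$$d(y-\delta)R_2+\mu R_1+\alpha c-\beta yR_1'-\alpha R_0'=0, \tag{4.6}$$

$$d(y-\delta)R_1+\beta yc+(\sigma+\kappa)R_0-\beta yR_0'=0. \tag{4.7}$$

*Step 4: the case $R_0=0$.* By (4.4) and (4.7),

$$\frac{c'}{c}=\frac{dKy-(dK+d-1)\delta}{d\,y(y-\delta)} .$$

If $\delta\ne0$, the residue at $y=0$ is $K+1-1/d$, which is not an integer. So $\delta=0$ and $c=y^K$. The roots of $c$ are simple, so $K=1$. Then $R_1=-\beta y/d$ and $R_2=\alpha/(d-2)$.

If $\alpha=0$, then $F=y(G-y-\beta x/d)$ is reducible. So $\alpha\ne0$, and (4.5) gives $\mu=-(d-2)\beta/d$, that is, $\sigma=3\beta/d$. Equation (4.6) then gives $\alpha=-(d-2)\beta^2/d^2$. Hence $F=ax^dy-(y-\beta x/d)^2$, which is the third row of Table 1 up to sign.

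*Step 5: $R_0\ne0$ is impossible.* In this case $d=4$, $\alpha\ne0$ and $K\ge2$. Equation (4.5) reads

$$5\beta yc''=(3\mu+2\kappa-2\beta)\,c'.$$

Hence $c=y^K+c_0$, $\mu=(K-\frac32)\beta$ and $\sigma=\frac34\beta$. Moreover $c_0\ne0$, because the roots of $c$ are simple. Equation (4.7) becomes

$$\delta\beta y^K-\tfrac43K\beta c_0\,y+\tfrac43\kappa c_0\delta+\tfrac72\beta\chi K(K-1)\,y^{K-2}=0 .$$

This forces $\delta=0$, $K=3$ and $c_0=21\chi/4$. Equation (4.6) now becomes

$$\big(7\alpha+\tfrac38\beta^2\big)y^3+\big(\alpha-\tfrac{15}8\beta^2\big)c_0-6\alpha\chi=0 .$$

So $\frac{15}8\beta^2=-35\alpha$ and $c_0=\chi/6$. Since $\chi\ne0$, the two values of $c_0$ contradict each other. ∎

In particular, let $h$ be linear and nonconstant, and let $d\ge4$. Then an invariant curve exists exactly when a translation brings (1.4) to the form

$$x_t=ax^d+\sigma x-y,\qquad y_t=\alpha x+\beta y,$$

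with

$$\alpha=\frac{(d-1)\beta(\beta-d\sigma)}{d^2}\qquad\text{or}\qquad(\sigma,\alpha)=\Big(\frac{3\beta}{d},\,-\frac{(d-2)\beta^2}{d^2}\Big).$$

For $d=3$ and $a=-1$, the three rows of Table 1 are the first, second and fourth curves in the table of [8]. The other six curves found there are special to the cubic model.

## 5. Conclusion

The finiteness hypothesis in the method of Puiseux series can be replaced by the condition $\gamma\le0$. When $\gamma<0$, the discriminant gives the bound. When $\gamma=0$, either one linear relation among the power sums gives it, or there is a polynomial bounded on all the families, and intersection theory gives it. We have also classified the invariant algebraic curves of the FitzHugh–Nagumo system in every degree $d\ge4$.

We obtain no bound for $\gamma>0$. In particular, the Liénard systems (3.1) are not covered.

## References

1. D. Cerveau, A. Lins Neto, Holomorphic foliations in CP(2) having an invariant algebraic curve, *Ann. Inst. Fourier* 41 (1991) 883–903.
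2. M. M. Carnicer, The Poincaré problem in the nondicritical case, *Ann. of Math.* 140 (1994) 289–294.
3. S. Walcher, On the Poincaré problem, *J. Differential Equations* 166 (2000) 51–78.
4. A. Campillo, M. M. Carnicer, Proximity inequalities and bounds for the degree of invariant curves by foliations of $\mathbb P^2_{\mathbb C}$, *Trans. Amer. Math. Soc.* 349 (1997) 2211–2228.
5. Y. Genzmer, R. Mol, The Poincaré problem in the dicritical case, arXiv:1608.07217.
6. C. Galindo, F. Monserrat, The Poincaré problem, algebraic integrability and dicritical divisors, arXiv:1110.2973.
7. B. Huang, K. Liu, L. Zhang, The Poincaré problem for rational first integrals, arXiv:2612.32200.
8. M. V. Demina, From Puiseux series to invariant algebraic curves: the FitzHugh–Nagumo model, arXiv:1804.02542.
9. M. V. Demina, The method of Puiseux series and invariant algebraic curves, arXiv:1810.01241.
10. M. V. Demina, Necessary and sufficient conditions for the existence of invariant algebraic curves, *Electron. J. Qual. Theory Differ. Equ.* (2021), No. 48, 1–22.
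11. M. V. Demina, Integrability and solvability of polynomial Liénard differential systems, arXiv:2110.14306.
12. K. Odani, The limit cycle of the van der Pol equation is not algebraic, *J. Differential Equations* 115 (1995) 146–152.
13. M. Fekete, Über die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten, *Math. Z.* 17 (1923) 228–249.
14. P. Mondal, How to determine the sign of a valuation on $\mathbb C[x,y]$?, arXiv:1301.3172.
15. J. Xie, Intersection of valuation rings in $k[x,y]$, arXiv:1403.6052.
16. S. S. Abhyankar, T. T. Moh, Newton–Puiseux expansion and generalized Tschirnhausen transformation I, *J. Reine Angew. Math.* 260 (1973) 47–83.
17. M. Brunella, *Birational Geometry of Foliations*, IMPA Monographs 1, Springer, 2015.
18. M. V. Demina, C. Valls, On the Poincaré problem and Liouvillian integrability of quadratic Liénard differential equations, *Proc. Roy. Soc. Edinburgh Sect. A* 150 (2020) 3231–3251.
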